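\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,enumerate}
\usepackage{parskip}
\usepackage{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Fr}{\mathrm{Frob}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Picard numbers and automorphisms of order 11]
{The Picard number of K3 surfaces with a wild automorphism of order 11}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Sch\"utt's theorem that a generic K3 surface
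with an automorphism of order 11 in characteristic 11 has Picard number 2.
A parity argument and a single multinomial coefficient
take the place of the computation of a zeta function.
We also determine the Picard number of the non-generic surfaces.
\end{abstract}

\maketitle

\section{Introduction}

Wild automorphisms, those of order divisible by the characteristic,
are the delicate part of the study of finite groups acting on K3 surfaces
(see \cite{OS}, \cite{WZ} for recent work).
The largest characteristic in which they occur is $11$.
Over an algebraically closed field $k$ of this characteristic,
Dolgachev and Keum \cite{DK} showed that every K3 surface with an automorphism of order $11$
is a torsor over one of the jacobian elliptic K3 surfaces
\[
X_\eps:\;\; y^2=x^3+\eps x^2+t^{11}-t \qquad (\eps\in k).
\]
They narrowed the Picard number $\rho$ down to $2$, $12$ or $22$.
The generic value was found by Sch\"utt \cite[Thm.~1.1]{S},
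and the purpose of this note is to give a simpler proof of his result:

\begin{Theorem}[Sch\"utt]
\label{thm}
Over any algebraically closed field $k$ of characteristic $11$,
the Picard number of a generic K3 surface with an automorphism of order $11$ equals $2$.
\end{Theorem}

As in \cite{S}, genericity refers to the parameter $\eps$.
Precisely, we prove that $\rho=2$ for every K3 surface which is a torsor over $X_\eps$,
provided that $\eps$ is transcendental over $\F_{11}$ or lies in $\F_{11}^\times$.
Since $k$ is arbitrary, this covers the geometric generic member of every family in which $\eps$ varies.

The proof in \cite{S}, the only one that we know of,
counts the fixed points of Frobenius composed with the powers of the automorphism,
over $\F_{11}$ and over $\F_{121}$.
This involves sorting the $11^4$ points of $\F_{121}^2$.
The counts are assembled into a characteristic polynomial of degree $20$,
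which is then found to be irreducible and not cyclotomic.

From \cite{S} we retain the reduction to jacobian surfaces over $\F_{11}$
and the idea of composing Frobenius with the automorphism.
The computation, however, can be replaced by two observations.
First, the symmetries of $X_\eps$ induce a quaternionic structure on divisor classes,
and this forces $\rho\in\{2,22\}$.
Secondly, $\rho=22$ would make the numbers of $\F_{11}$-points of two plane cubics congruent modulo $11$,
and they are not.
No eigenvalue of Frobenius has to be determined, and the field $\F_{121}$ does not appear.

Section \ref{s:background} lists the facts which we use,
and Section \ref{s:proof} contains the whole proof of Theorem \ref{thm}.
Section \ref{s:other} is a complement.
There we combine the first observation with a theorem of Scholten and Zhu on curves
to show that $\rho=2$ holds in fact for every $\eps\neq0$ (Proposition \ref{prop}).

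\section{Background}
\label{s:background}

Throughout, $p=11$,
and N\'eron--Severi groups, Picard numbers and fixed loci are taken over an algebraically closed field.
By \cite[Thm.~1.1]{DK}, a K3 surface $X$ over $k$ with an automorphism of order $11$
has an elliptic fibration whose jacobian is some $X_\eps$.
An elliptic surface and its jacobian have the same Picard number \cite[Cor.~5.3.5]{CD}, so
\begin{equation}
\label{eq:jac}
\rho(X)=\rho(X_\eps).
\end{equation}
Following \cite{S}, we replace $x$ by $x-\eps/3$
and absorb the resulting constant term by translating $t$.
This identifies $X_\eps$ with
\begin{equation}
\label{eq:J}
J_\gamma:\;\; y^2=x^3+\gamma x+t^{11}-t, \qquad \gamma=-\eps^2/3.
\end{equation}
In the coordinates $(x',y',s)=(x/t^4,y/t^6,1/t)$, the equation reads
\[
y'^2=x'^3+\gamma s^8x'+s-s^{11}.
\]
The partial derivatives with respect to $t$, and to $s$ at $s=0$,
show that the Weierstrass model is smooth for every $\gamma$.
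Thus the $J_\gamma$ form a smooth projective family over the affine $\gamma$-line over $\F_p$.
We write $O$ for the zero section, $F$ for the cuspidal fibre at $t=\infty$, and
\[
Y=J_\gamma\setminus(O\cup F)
\]
for the affine surface defined by \eqref{eq:J}.
The automorphisms
\[
\varphi:(x,y,t)\mapsto(x,y,t+1),
\qquad
\imath:(x,y,t)\mapsto(-x,\sqrt{-1}\,y,-t)
\]
of $J_\gamma$ (cf.~\cite[Lemma 2.6]{DK}) preserve $O$ and $F$
and satisfy $\varphi\imath=\imath\varphi^{-1}$.
In the coordinates $(x',y',s)$ one sees that $\varphi$ fixes $F$ pointwise.

We need three standard facts about a K3 surface $S$ over an algebraically closed field of characteristic $p$.
Fix a prime $l\neq p$ and put $H^2=H^2_{\text{\'et}}(S,\Q_l(1))$.
\begin{enumerate}[(a)]
\item
The group $\Pic(S)=\NS(S)$ is free of finite rank.
The cycle class map embeds $\NS(S)\otimes\Q_l$ into the $22$-dimensional space $H^2$,
compatibly with pull-back \cite[Ch.~1 and 17]{H}.
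\item
If $f:S\to S$ is a finite morphism with zero differential,
then its fixed points are simple, and Lefschetz' formula \cite[Thm.~VI.12.3]{M} gives
\[
\#\Fix(f)=1+\tr(f^*\mid H^2)+\deg f.
\]
\item
The Picard number is unchanged by extensions of the algebraically closed ground field,
and it cannot drop under specialisation in a smooth projective family \cite[\S3]{MP}.
\end{enumerate}

\section{Proof of Theorem \ref{thm}}
\label{s:proof}

\subsection{Strategy}

We first show that there are only two possible Picard numbers,
and then give a test for the larger one.

\begin{Lemma}
\label{lem:two}
For every $\gamma\in k$, the Picard number of $J_\gamma$ is $2$ or $22$.
\end{Lemma}

\begin{proof}
The group $L=\Pic(Y)=\NS(J_\gamma)/\langle O,F\rangle$ has rank $\rho-2\leq20$.
It suffices to show that this rank is divisible by $20$.

The projections of $Y$ to the $(x,y)$-plane and to the $(x,t)$-plane
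are finite Galois coverings, with groups $\langle\varphi\rangle$ and $\langle\imath^2\rangle$ respectively.
If $\pi$ is either covering and $D$ is a divisor on $Y$,
then the sum of the Galois conjugates of $D$ is $\pi^*\pi_*D$.
This is principal because $\Pic(\A^2)=0$. Hence
\[
1+\varphi+\dots+\varphi^{10}=0
\quad\text{and}\quad
\imath^2=-1
\qquad\text{on } L.
\]
By the first relation, the characteristic polynomial of $\varphi$ on $L\otimes\Q$
is a power of the eleventh cyclotomic polynomial.
So $L$ has rank $10m$, where $m$ is the dimension of the eigenspace $W\subset L\otimes\C$
of $\varphi$ for a primitive eleventh root of unity $\zeta$.

Both $\imath$ and complex conjugation interchange the eigenspaces for $\zeta$ and $\zeta^{-1}$,
and they commute with each other.
Thus $v\mapsto\imath\bar v$ is an antilinear map $W\to W$ with square $-1$.
Its matrix $A$ satisfies $A\bar A=-1$, whence $|\det A|^2=(-1)^m$.
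Therefore $m$ is even.
\end{proof}

The last step is the classical argument that a quaternionic representation has even dimension.
The factor $10$ alone is \cite[Lemma 2.3]{DK}.
For $\gamma$ of odd degree over $\F_p$,
a different way to exclude $\rho=12$ by means of $\imath$,
through point counts and the Tate conjecture, is indicated in \cite[\S2]{S}.

\begin{Lemma}
\label{lem:cong}
Let $S$ be a K3 surface over $\F_p$ with Frobenius endomorphism $\Fr$,
and let $g$ be an automorphism of $S$ of order $p$, defined over $\F_p$.
If $\rho(S)=22$, then
\[
\#\Fix(g\circ\Fr)\equiv\#\Fix(\Fr)\pmod{p^2}.
\]
\end{Lemma}

\begin{proof}
The pull-back of a divisor by $\Fr$ is $p$ times a Galois conjugate of that divisor.
So $\Fr^*=p\sigma$ on $\NS(S)$ for an automorphism $\sigma$ of this group,
and $\sigma$ commutes with $g^*$ since $g$ is defined over $\F_p$.
As $\rho(S)=22$, fact (a) lets us compute traces on $\NS(S)$ instead of $H^2$.
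Both $\Fr$ and $g\circ\Fr$ have degree $p^2$ and zero differential, so (b) yields
\[
\#\Fix(g\circ\Fr)-\#\Fix(\Fr)=p\cdot\tr\bigl(\sigma(g^*-1)\mid\NS(S)\bigr).
\]
Modulo $p$ we have $(g^*-1)^p\equiv(g^*)^p-1=0$.
Hence $\sigma(g^*-1)$ is nilpotent modulo $p$, and its trace is divisible by $p$.
\end{proof}

\subsection{Execution}
\label{ss:exe}

Let $\gamma\in\F_p^\times$ and $n\in\{0,1\}$.
We count the fixed points of $\varphi^n\circ\Fr$ on $J_\gamma$.
On $F$ they are the $p+1$ rational points,
and on $O\setminus F$ they are given by the $p$ roots of $t^p+n=t$.
A point $(x,y,t)$ of $Y$ is fixed if and only if $x,y\in\F_p$ and $t^p-t=-n$.
Altogether,
\begin{equation}
\label{eq:count}
\#\Fix(\varphi^n\circ\Fr)=2p+1+pN_n,
\end{equation}
where
\[
N_n=\#\{(x,y)\in\F_p^2:\; y^2=x^3+\gamma x-n\}.
\]
We find $N_n$ modulo $11$ by the usual calculation of the Hasse invariant.
For $0\leq j\leq15$, the sum $\sum_{x\in\F_{11}}x^j$ vanishes unless $j=10$, when it equals $-1$.
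The only term of degree $10$ in $(x^3+\gamma x-n)^5$ is $20\,(x^3)^3(\gamma x)(-n)$.
So Euler's criterion gives
\[
N_n\equiv\sum_{x\in\F_{11}}\bigl(1+(x^3+\gamma x-n)^5\bigr)\equiv20\gamma n\pmod{11}.
\]
In particular $N_0\not\equiv N_1\pmod p$.
(For instance, $\gamma=1$ gives $N_0=11$ and $N_1=9$.)
The two numbers \eqref{eq:count} are therefore different modulo $p^2$.
Lemma \ref{lem:cong} excludes $\rho=22$, and Lemma \ref{lem:two} leaves
\begin{equation}
\label{eq:rho}
\rho(J_\gamma)=2\qquad\text{for all }\gamma\in\F_p^\times.
\end{equation}

\subsection{Proof of Theorem \ref{thm}}

Let $X$ be a K3 surface which is a torsor over $X_\eps$, and put $\gamma=-\eps^2/3$.
By \eqref{eq:jac} we have $\rho(X)=\rho(J_\gamma)$.
If $\eps\in\F_p^\times$, this equals $2$ by \eqref{eq:rho}.
If $\eps$ is transcendental over $\F_p$, then so is $\gamma$,
and $J_\gamma$ is a geometric generic fibre of the family \eqref{eq:J}.
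Then (c) and \eqref{eq:rho} give
\[
2\leq\rho(J_\gamma)\leq\rho(J_1)=2,
\]
as required. \qed

\section{Other parameters}
\label{s:other}

Specialisation says nothing about the remaining $\eps\in\bar\F_p^\times$.
Lemma \ref{lem:two} does apply to them, and it reduces the question to a known result on curves,
which played no part in the proof above.
Let $f\in\F_q[x]$ be monic of degree $d$ with $2\leq d<p/2$, and put $e=\lceil(p-1)/d\rceil$.
Scholten and Zhu \cite[Thm.~1.1]{SZ} prove that
if the coefficient of $x^{p-1}$ in $f^e$ is non-zero,
then the smallest Newton slope of the curve $u^p-u=f(x)$ is $e/(p-1)$.

\begin{Proposition}
\label{prop}
Let $X$ be a K3 surface over $k$ which is a torsor over $X_\eps$.
Then $\rho(X)=2$ if $\eps\neq0$, and $\rho(X)=22$ if $\eps=0$.
\end{Proposition}

\begin{proof}
By \eqref{eq:jac} we may assume that $X=J_\gamma$.
The surface $X_0$ is known to have $\rho=22$ \cite[Rem.~2.7]{DK}.
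In view of Theorem \ref{thm} and Lemma \ref{lem:two},
it remains to exclude $\rho(J_\gamma)=22$ for $\gamma\in\bar\F_p^\times$.

Suppose that $\rho(J_\gamma)=22$.
Choose an even power $q$ of $p$ such that $\gamma$
and divisors generating $\NS(J_\gamma)$ are defined over $\F_q$.
By (a) and (b), we have $\#J_\gamma(\F_q)=1+22q+q^2$, that is,
\[
\#Y(\F_q)=q^2+20q.
\]
Let $\psi$ run through the $p$ additive characters of $\F_q$ which factor through the trace to $\F_p$.
For $c\in\F_q$, the equation $t^p-t=c$ has $\sum_\psi\psi(c)$ solutions in $\F_q$.
Every element of $\F_p$ is a square in $\F_q$,
so the Gauss sum $G=\sum_y\psi(y^2)$ is the same for all $\psi\neq1$.
In particular it is real, and $G=\pm\sqrt q$.
Let $C$ be the smooth projective curve $u^p-u=x^3+\gamma x$,
which has genus $10$ and one point at infinity. Then
\[
20q=\sum_{\psi\neq1}\;\sum_{x,y\in\F_q}\psi(y^2-x^3-\gamma x)
=G\cdot\bigl(\#C(\F_q)-q-1\bigr).
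\]
Thus $\#C(\F_q)=q+1\pm20\sqrt q$.
This is the extreme case of the Weil bound,
so all $20$ Frobenius eigenvalues of $C$ equal $\mp\sqrt q$, and all slopes are $1/2$.
On the other hand, the coefficient of $x^{10}$ in $(x^3+\gamma x)^4$ is $4\gamma\neq0$.
By the theorem of Scholten and Zhu, the smallest slope is $2/5$, a contradiction.
\end{proof}

\begin{Remark}
It matters that genericity is measured by $\eps$,
because infinitely many torsors over $X_0$ carry an automorphism of order $11$.
To see this, let $K=k(t)$ and $K_0=k(t^{11}-t)$, and let $E$ be the curve $y^2=x^3+t^{11}-t$ over $K_0$.
The Tate--Shafarevich group of $E$ over $K$ is $\Br(X_0)\cong k$ (see \cite{A}).
This infinite group is killed by $(\varphi-1)^{11}$, so $\varphi$ fixes infinitely many of its elements.
The obstruction to descending an invariant torsor to $K_0$ lies in $H^2(\langle\varphi\rangle,E(K))$,
which is a quotient of $E(K_0)$.
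The latter group vanishes, as $E/K_0$ defines a rational elliptic surface with a fibre of type $II^*$.
So each invariant torsor descends,
and $\mathrm{Gal}(K/K_0)$ acts faithfully on the associated K3 surface.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{A} Artin, M.:
\emph{Supersingular $K3$ surfaces},
Ann.~Sci.~\'Ec.~Norm.~Sup.~(4) {\bf 7} (1974), 543--568.

\bibitem{CD} Cossec, F.~R., Dolgachev, I.~V.:
\emph{Enriques surfaces I},
Progress in Math.~{\bf 76}, Birkh\"auser (1989).

\bibitem{DK} Dolgachev, I.~V., Keum, J.:
\emph{K3 surfaces with a symplectic automorphism of order 11},
J.~Eur.~Math.~Soc.~{\bf 11} (2009), 799--818.
Numbering as in arXiv:math/0602518.

\bibitem{H} Huybrechts, D.:
\emph{Lectures on K3 surfaces},
Cambridge Stud.~Adv.~Math.~{\bf 158}, Cambridge University Press (2016).

\bibitem{MP} Maulik, D., Poonen, B.:
\emph{N\'eron--Severi groups under specialization},
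Duke Math.~J.~{\bf 161} (2012), 2167--2206.

\bibitem{M} Milne, J.~S.:
\emph{\'Etale cohomology},
Princeton Math.~Series {\bf 33}, Princeton University Press (1980).

\bibitem{OS} Ohashi, H., Sch\"utt, M.:
\emph{Finite symplectic automorphism groups of supersingular K3 surfaces},
arXiv:2405.06341.

\bibitem{SZ} Scholten, J., Zhu, H.~J.:
\emph{Slope estimates of Artin--Schreier curves},
Compositio Math.~{\bf 137} (2003), 275--292.
Numbering as in arXiv:math/0105005.

\bibitem{S} Sch\"utt, M.:
\emph{K3 surfaces with an automorphism of order 11},
Tohoku Math.~J.~(2) {\bf 65} (2013), 515--522.

\bibitem{WZ} Wang, B., Zheng, Z.:
\emph{Finite symplectic automorphism groups of K3 surfaces in characteristic seven},
preprint (2026), arXiv:2610.25251.

\end{thebibliography}

\end{document}
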